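\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Matching Constraints on the Geometric Rate of Convergence of Random Walk Metropolis-Hastings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
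Available upper and lower bounds on the geometric rate of convergence of random walk Metropolis-Hastings can be arbitrarily far apart. Here the relaxation time is determined up to universal constants. For a Gaussian proposal and any log-concave target, in every dimension and at every step size, it lies between $1/41$ and $30$ times the sum of the longest mean holding time and the relaxation time of an explicit anisotropic diffusion. No condition on smoothness, tails or acceptance is needed. The result also holds for targets that are not log-concave, provided their negative curvature is at most half the proposal precision.

For log-concave targets, closed-form bounds are developed as well. They involve the covariance matrix and the variance of the log density, and they match up to a constant times the ratio of the mean to the smallest acceptance probability. Examples show that the diffusion can be replaced neither by these closed forms nor by a time-changed Langevin diffusion.

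The results are extended to other radial proposals and applied to Bayesian logistic and Poisson regression.
\end{abstract}

\section{Introduction}

Random walk Metropolis-Hastings (RWMH) is a default Markov chain Monte Carlo method, and the reliability of its output depends on how fast it converges. Let $P$ be its kernel and let the target $F$ have density $f=e^{-U}$ on $\R^p$. The chain is geometrically ergodic if, for some finite function $M$ and some $r<1$,
\begin{equation}\label{eq:ge}
\|P^n(x,\cdot)-F\|_{TV}\le M(x)\,r^n .
\end{equation}
Write $\rho$ for the infimum of such $r$, with $\rho=1$ if there is none. The classical conditions \cite{JH,RT96} ensure that $\rho<1$ but do not say how large $\rho$ is.

Bhattacharya and Jones \cite[Theorem 3]{BJ} constrain $\rho$ from both sides, assuming superexponential tails, a cone condition on the level sets, an envelope for $|\log f|$, and a radially decreasing proposal. Their lower bound, taken from \cite{BrJ}, is $\rho\ge 1-a_*$, where $a_*$ is the smallest acceptance probability. Their upper bound comes from drift and minorization, with a minorization constant that is exponentially small in the size of the envelope on a large ball. The two bounds do not identify the order of $1-\rho$.

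That order is identified in Section~\ref{sec:rate}. Suppose the proposal is $N(x,\sigma^2I_p)$ and $\nabla^2U\succeq -(2\sigma^2)^{-1}I_p$. Then Theorem~\ref{thm:main} gives
\[
\frac1{41}\Big(\frac1{a_*}+\frac1\lambda\Big)\le\frac1{1-\rho}\le 30\Big(\frac1{a_*}+\frac1\lambda\Big).
\]
Here $\lambda$ is the spectral gap of the $F$-reversible diffusion with diffusion matrix
\[
a(x)\left\{\sigma^{-2}I_p+\beta(x)^2\,\nabla U(x)\nabla U(x)\tp\right\}^{-1},
\]
$a(x)$ is the acceptance probability at $x$, and $\beta(x)$ is the fraction of accepted moves that do not decrease $f$. For log-concave $f$, Theorem~\ref{thm:explicit} adds the closed-form constraints
\[
c\,\frac{a_*}{T}\le 1-\rho\le \min\Big\{a_*,\,10\,\frac{\bar a}{T}\Big\},\qquad T=1+\frac{\Lambda}{\sigma^2}+\Var_F(U),
\]
where $\bar a$ is the mean acceptance probability, $\Lambda$ is the largest eigenvalue of the covariance of $F$, and $c>0$ is universal.

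Much recent work bounds the spectral gap of RWMH. Andrieu, Lee, Power and Wang \cite{ALPW} use isoperimetry and close coupling. For small steps their lower bound has order $a_*^4\sigma^2$ times the squared Cheeger constant, and it yields the correct dependence on dimension for smooth strongly log-concave targets. Liu and Tong \cite{LT} and Power \cite{Pow} control $a_*$ for nonsmooth and for steep potentials. The closest work is that of Andrieu and Power \cite{AP}, who transfer Poincar\'e inequalities from the Langevin diffusion to RWMH under bounded or Lipschitz gradients and also give a reverse comparison. Diffusion limits \cite{RGG,ZBK} likewise lead to the Langevin diffusion. Example~\ref{ex:rank} shows that this diffusion, even when slowed by the local acceptance probability, does not give the rate up to universal constants.

Several ingredients of the proofs are borrowed. Smoothing a test function and bounding its gradient by a covariance is the method of \cite{AP}, where an infimum like \eqref{eq:S} also appears. The splitting of the kernel into slices and half steps is from \cite{Bax,RU}, and a similar half step underlies \cite{CCSW}. Rank-one metrics built from $\nabla U$ are used for sampling in \cite{HGK}, and relatives of Lemma~\ref{lem:hardy} are in \cite{KM,Ngu}. The use of $U$ as a test function goes back to \cite{CPS}. The key technical additions here are a smoothing by the median of three slice levels and a reverse inequality whose constant does not depend on the acceptance probability.

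Section~\ref{sec:ge} defines the chain and compares it with the diffusion. Section~\ref{sec:rate} gives the constraints on $\rho$, and Section~\ref{sec:glm} treats generalized linear models. Proofs are in the appendices.

\section{Geometric Ergodicity of RWMH}\label{sec:ge}

Let $U$ be finite on an open convex set $\Omega\subseteq\R^p$ and equal to $+\infty$ elsewhere. Given a symmetric proposal density $q(x,y)=q(y-x)$, set, for $x\in\Omega$,
\[
\alpha(x,y)=1\wedge\frac{f(y)}{f(x)},\qquad a(x)=\int\alpha(x,y)q(x,y)\,dy .
\]
The RWMH kernel is $P(x,dy)=\alpha(x,y)q(x,y)\,dy+\{1-a(x)\}\delta_x(dy)$. It is reversible, so $\rho$ equals the norm of $P$ on the space $L^2_0(F)$ of square integrable functions with mean zero \cite{RT01}. Its Dirichlet form is
\[
\cE(h)=\frac12\iint q(x,y)\{f(x)\wedge f(y)\}\{h(y)-h(x)\}^2\,dx\,dy .
\]

\begin{assumption}\label{as:prop}
The proposal $Q(x,\cdot)$ is $N(x,\sigma^2I_p)$.
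\end{assumption}

\begin{assumption}\label{as:target}
For some $K\ge0$ with $K\sigma^2\le1/2$, the function $U(x)+K\|x\|^2/2$ is convex.
\end{assumption}

Every log-concave target satisfies Assumption~\ref{as:target} for every $\sigma$. Multimodal targets are allowed, and the restriction on $\sigma$ does not involve $p$. The assumption makes $U$ locally Lipschitz on $\Omega$, so $\nabla U$ exists almost everywhere and $a$ is continuous. A general proposal covariance reduces to Assumption~\ref{as:prop} by a linear change of variables.

Let $A(x)=\{y:f(y)\ge f(x)\}$ be the region of certain acceptance, and define
\[
a_*=\inf_{x\in\Omega}a(x),\qquad \bar a=\int a\,dF,\qquad \beta(x)=\frac{Q(x,A(x))}{a(x)}\in[0,1].
\]
Let $\cG$ be the class of bounded, locally Lipschitz functions on $\Omega$. For $g\in\cG$ set
\[
\cD(g)=\int a\,\langle G^{-1}\nabla g,\nabla g\rangle\,dF,\qquad G=\sigma^{-2}I_p+\beta^2\,\nabla U\nabla U\tp,
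\]
and let $\lambda=\inf\cD(g)/\Var_F(g)$, the infimum being over nonconstant $g\in\cG$. Finally, for $h\in L^2(F)$, set
\begin{equation}\label{eq:S}
\cS(h)=\inf_{g\in\cG}\Big\{\int a\,(h-g)^2\,dF+\cD(g)\Big\}.
\end{equation}

\begin{theorem}\label{thm:forms}
If Assumptions~\ref{as:prop} and~\ref{as:target} hold, then $\cE(g)\le40\,\cD(g)$ for every $g\in\cG$, and
\[
\tfrac1{30}\,\cS(h)\le\cE(h)\le 41\,\cS(h)\qquad\text{for every }h\in L^2(F).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:forms}.
\end{proof}

Theorem~\ref{thm:forms} does not require $a_*>0$. It therefore determines the asymptotic variance $\operatorname{var}(h)$ of ergodic averages even when the chain is not geometrically ergodic. Recall that finiteness of $\operatorname{var}(h)$ gives the central limit theorem in stationarity \cite{KV}.

\begin{corollary}\label{cor:var}
Under Assumptions~\ref{as:prop} and~\ref{as:target}, RWMH is geometrically ergodic if and only if $a_*>0$ and $\lambda>0$. Moreover, for $h\in L^2_0(F)$,
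\[
\tfrac1{41}\mathcal V(h)\le\operatorname{var}(h)\le60\,\mathcal V(h),\qquad
\mathcal V(h)=\int\frac{h^2}{a}\,dF+\sup_{g\in\cG}\Big\{2\int hg\,dF-\cD(g)\Big\}.
\]
\end{corollary}
\begin{proof}
The first claim is the qualitative part of Theorem~\ref{thm:main} below. For the second, see Appendix~\ref{app:var}.
\end{proof}

The condition $a_*>0$ does not follow from strong log-concavity, contrary to \cite[Theorem 2]{BJ}.

\begin{example}\label{ex:sticky}
On $\R^2$ let, up to an additive constant,
\[
U(x,y)=x^2+y^2+\log\int_0^\infty\exp\big(tx+t^2y^2-t^{5/2}\big)\,dt .
\]
The last term is smooth and convex. Thus $f$ is the posterior for a normal location model with one observation at the origin and a strongly log-concave prior. Let $m_x$ be the mean of the density proportional to $\exp(tx-t^{5/2})$ on $(0,\infty)$. Laplace's method gives $m_x\sim(2x/5)^{2/3}$ as $x\to\infty$. By Jensen's inequality,
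\[
U(x+z_1,z_2)-U(x,0)\ge(2x+m_x)z_1+m_x^2z_2^2,
\]
which tends to $\infty$ whenever $z_2\ne0$. Hence $a(x,0)\to0$, and $\rho=1$ for every proposal density.
\end{example}

\section{Constraining the Geometric Rate}\label{sec:rate}

The main result is the following, with the convention $1/0=\infty$.

\begin{theorem}\label{thm:main}
If Assumptions~\ref{as:prop} and~\ref{as:target} hold, then
\begin{equation}\label{eq:main}
\frac1{41}\Big(\frac1{a_*}+\frac1\lambda\Big)\le\frac1{1-\rho}\le30\Big(\frac1{a_*}+\frac1\lambda\Big).
\end{equation}
If $a_*$ and $\lambda$ are positive, then \eqref{eq:ge} holds for every $x\in\Omega$ with
\[
r=1-\frac{a_*\lambda}{30(a_*+\lambda)},\qquad M(x)=1+\Big\{\frac{q(0)}{a(x)f(x)}\Big\}^{1/2}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

One more constant is needed for the closed-form bounds. Let $C_n\ge1$ be the least number such that
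\begin{equation}\label{eq:kls}
\Var_\mu(g)\le C_n\int\langle\Gamma\nabla g,\nabla g\rangle\,d\mu
\end{equation}
for every locally Lipschitz $g$ and every law $\mu$ on $\R^n$ with a log-concave density, where $\Gamma$ is the covariance of $\mu$. Klartag \cite{Kla} proved that $C_n=O(\log n)$. The recent proof of the Kannan--Lov\'asz--Simonovits conjecture gives $\sup_nC_n<\infty$; see \cite[Theorem 1.1]{BKL}. Only the next theorem uses $C_n$.

\begin{theorem}\label{thm:explicit}
Let Assumption~\ref{as:prop} hold and let $f$ be log-concave. If $\Lambda$ is the largest eigenvalue of the covariance of $F$ and $T=1+\Lambda/\sigma^2+\Var_F(U)$, then
\begin{equation}\label{eq:explicit}
\frac{a_*}{240\,C_{p+1}\,T}\le1-\rho\le\min\Big\{a_*,\ \frac{10\,\bar a}{T}\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:explicit}.
\end{proof}

For log-concave targets $\Var_F(U)\le p$ \cite{FMW}. Whenever $\bar a$ and $a_*$ are comparable, however small both may be, \eqref{eq:explicit} says that $1-\rho$ has order $a_*/T$. The next bound has numerical constants and does not require log-concavity.

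\begin{proposition}\label{prop:num}
Let Assumptions~\ref{as:prop} and~\ref{as:target} hold with $\Omega=\R^p$ and $U$ smooth. If $\Var_F(g)\le C_P\int\|\nabla g\|^2dF$ for all $g\in\cG$, then
\[
1-\rho\ge\frac{a_*}{30\,\{1+C_P/\sigma^2+4p(1+KC_P)\}} .
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:num}.
\end{proof}

\subsection{Other Proposals}

For log-concave targets the results carry over to radially decreasing proposals with finite variance.

\begin{proposition}\label{prop:other}
Let $q_0$ be a bounded, radially nonincreasing density on $\R^p$ with finite variance. There is a constant $C$, depending only on $q_0$, with the following property. For every log-concave $f$ and every $\sigma>0$, the rate $\rho_0$ of RWMH with increment density $\sigma^{-p}q_0(\cdot/\sigma)$ satisfies
\[
C^{-1}(1-\rho)\le1-\rho_0\le C(1-\rho),
\]
where $\rho$ is the rate under Assumption~\ref{as:prop}.
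\end{proposition}
\begin{proof}
See Appendix~\ref{app:other}.
\end{proof}

\subsection{Sharpness}

In this subsection $\asymp$, $c$ and $C$ refer to universal constants. The first example shows that neither side of \eqref{eq:explicit} always has the right order, so the diffusion is needed.

\begin{example}\label{ex:cone}
Let $\sigma=1$, let $R\ge4$, and let $F$ be uniform on
\[
\Omega=\{(t,y)\in\R\times\R^3:\ R<t<R^3,\ \|y\|<t/R^3\}.
\]
Then $G=I_4$ and $a(t,y)\asymp(t/R^3)^3$. Hence $a_*\asymp R^{-6}$, $\bar a\asymp1$ and $T\asymp R^6$, and the two sides of \eqref{eq:explicit} have orders $R^{-12}$ and $R^{-6}$.

The function $(2-t/R)_+$ gives $\lambda\le CR^{-8}$. Conversely, let $\bar g(t)$ be the mean of $g$ over the cross-section at $t$. Each cross-section is a ball of radius at most one, so $\int(g-\bar g)^2dF\le C\cD(g)/a_*$. Also $|\bar g'(t)|$ is at most twice the mean of $\|\nabla g\|$ over the cross-section. Muckenhoupt's criterion \cite{Muc} therefore gives
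\[
\Var_F(\bar g)\le C\,\cD(g)\,\sup_{t>R}\int_R^ts^3\,ds\int_t^{\infty}R^9s^{-6}\,ds\le CR^8\,\cD(g).
\]
Thus $\lambda\asymp R^{-8}$, and $1-\rho\asymp R^{-8}$ by Theorem~\ref{thm:main}.
\end{example}

The second example shows that the rank-one term in $G$ and the term $\Var_F(U)$ in $T$ cannot be dropped.

\begin{example}\label{ex:rank}
Let $U(x)=(\|x\|^2\vee p)/2$ up to a constant, and let $\sigma^2=\ell^2/p$. Fix $\ell\ge1$ and let $p\to\infty$. Under $F$ the ball $\{\|x\|^2\le p\}$ has mass $O(p^{-1/2})$, and outside it $F$ is proportional to the standard normal law. So $(\|x\|^2-p)/\sqrt{2p}$ has a half-normal limit and $\Var_F(U)\ge cp$. The Poincar\'e constant of a spherically symmetric log-concave law is at most $Cp^{-1}\int\|x\|^2dF$ \cite{Bob}, so here $C_P\le C$.

The probability $Q(x,A(x))$ decreases in $\|x\|$ inside the ball. Outside the ball it equals $\Pr(2\|x\|\xi_1+\sigma\|\xi\|^2\le0)$ with $\xi\sim N(0,I_p)$. This increases in $\|x\|$ and tends to $\Phi(-\ell/2)$ when $\|x\|^2/p\to1$, where $\Phi$ is the normal distribution function. Since $a_*\ge\inf_xQ(x,A(x))$ and, by reversibility, $\bar a\le2\int Q(x,A(x))F(dx)$, it follows that $\bar a\le3a_*$ for large $p$. The upper bound in \eqref{eq:explicit} now gives $1-\rho\le Ca_*/p$.

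If $G$ is replaced by $\sigma^{-2}I_p$, the resulting gap is at least $a_*\sigma^2/C_P\ge c\,\ell^2a_*/p$. Both this gap and $a_*$ exceed $1-\rho$ by a factor of at least $c\,\ell^2$, and $\ell$ is arbitrary.
\end{example}

Finally, some bound on $K\sigma^2$ is necessary, because the chain can jump over a barrier that the diffusion must climb.

\begin{example}\label{ex:barrier}
Let $\Omega=(-2,2)$ and $\sigma=1$. Let $U=b\eta$ up to a constant, where $\eta\ge0$ is smooth and even, equals one on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Then $P(x,dy)\ge q(4)\,dy$ on $1<|y|<2$, so $1-\rho\ge2q(4)$ for every $b>0$. The function $g(x)=(-1)\vee(2x)\wedge1$ shows that $\lambda\to0$ as $b\to\infty$.
\end{example}

\section{Application to Bayesian Generalized Linear Models}\label{sec:glm}

With a canonical link, a convex cumulant function $\kappa$ and a prior density $\nu$, the posterior has
\[
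U(\theta)=\sum_{i=1}^n\{\kappa(x_i\tp\theta)-y_ix_i\tp\theta\}-\log\nu(\theta)+\text{constant}.
\]
Theorem~\ref{thm:main} applies at every step size if $\nu$ is log-concave. It applies for $\sigma^2\le1/(2K)$ if $\nabla\log\nu$ is $K$-Lipschitz, whatever the data. For the $N(0,I_p)$ prior and smooth $\kappa$ one may take $K=0$ and, by the Brascamp--Lieb inequality, $C_P=1$. Proposition~\ref{prop:num} then gives
\begin{equation}\label{eq:glm}
1-\rho\ge\frac{a_*\,\sigma^2}{30\,(1+5p\sigma^2)} .
\end{equation}
By Example~\ref{ex:sticky}, positivity of $a_*$ must be checked separately.

\begin{proposition}\label{prop:glm}
Let Assumption~\ref{as:prop} hold and let the prior be $N(0,I_p)$.
\begin{enumerate}
\item For logistic regression, set $J=I_p+\frac14\sum_ix_ix_i\tp$. Then \eqref{eq:glm} holds with $a_*\ge\frac12\det(I_p+\sigma^2J)^{-1/2}$. In particular, $1-\rho\ge1/(600\tr J)$ when $\sigma^2=1/\tr J$.
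\item For Poisson regression, $a_*>0$ for every data set and every $\sigma$. Hence RWMH is geometrically ergodic, with rate constrained by \eqref{eq:glm}.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:glm}.
\end{proof}

\section{Final Remarks}

Under Assumptions~\ref{as:prop} and~\ref{as:target}, long holding times and slow motion of the diffusion are the only causes of a slow geometric rate, up to the constants in \eqref{eq:main}. No attempt was made to optimize these constants.

Two limitations remain. First, Assumption~\ref{as:target} and the hypotheses of \cite{BJ} are not nested. Their conditions allow unbounded negative curvature, and by Example~\ref{ex:barrier} a matching formula for such targets would have to take a different form. Second, the constant in Proposition~\ref{prop:other} depends on $q_0$ and hence on $p$. A dimension-free formula for general radial proposals, such as the uniform law on a ball, is not obtained here.

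\appendix

\section{Proofs for Section~\ref{sec:ge}}

\subsection{Preliminary results}

Three classical facts are used; see \cite{BL}. Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem). If $\mu\propto e^{-W}$ on an open convex set, with $W\in C^2$ and $\nabla^2W\succ0$, then the Brascamp--Lieb inequality
\[
\Var_\mu(g)\le\int\langle(\nabla^2W)^{-1}\nabla g,\nabla g\rangle\,d\mu
\]
holds for locally Lipschitz $g$. Finally, if $W-m\|x\|^2/2$ is convex for some $m>0$, whether smooth or not, then the covariance of $\mu$ is at most $m^{-1}I_p$.

Least squares gives, for $u,\xi\in\R^p$,
\begin{equation}\label{eq:ls}
\langle(\sigma^{-2}I_p+uu\tp)^{-1}\xi,\xi\rangle=\min\{\sigma^2\|w\|^2+b^2:\ \xi=w+bu\},
\end{equation}
and the minimizer is continuous in $(u,\xi)$.

Let $\phi$ be the $N(0,\sigma^2I_p/2)$ density. Then
\begin{equation}\label{eq:split}
\begin{split}
q(x,y)&=\int\phi(x-z)\phi(y-z)\,dz,\\
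f(x)\wedge f(y)&=\int e^{-s}\one\{U(x)\le s\}\one\{U(y)\le s\}\,ds .
\end{split}
\end{equation}
So the kernel $q(x,y)\{f(x)\wedge f(y)\}$ is positive semidefinite, and
\begin{equation}\label{eq:pos}
\cE(h)\le\int a\,h^2\,dF .
\end{equation}
In particular $P$ is a positive operator and $1-\rho=\inf_h\cE(h)/\Var_F(h)$. Applying \eqref{eq:pos} to indicators of small balls gives the known bound $1-\rho\le a_*$.

For $x\in\R^p$ and $s\in\R$ define
\[
Z(x,s)=\int q(x,y)e^{-(U(y)\vee s)}\,dy=\int_s^\infty e^{-r}Q(x,\{U\le r\})\,dr .
\]
The right derivative of $-\log Z(x,\cdot)$ is
\[
\beta(x,s)=e^{-s}Q(x,\{U\le s\})/Z(x,s)\in[0,1].
\]
For $x\in\Omega$, $Z(x,U(x))=a(x)f(x)$ and $\beta(x,U(x))=\beta(x)$. Also $\beta(x)>0$ for almost every $x$, since $\beta(x)=0$ forces $x$ to minimize $U$ and the set of minimizers to be null.

Let $\E_{x,s}$ denote expectation when $(Y,R)$ has density
\begin{equation}\label{eq:dens}
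q(x,y)\,e^{-r}\,\one\{r\ge U(y)\vee s\}/Z(x,s).
\end{equation}
The survival function of $R$ is $Z(x,r)/Z(x,s)$ for $r\ge s$. Hence $V=Z(x,R)/Z(x,s)$ is uniform on $(0,1)$. Given $Y$, the variable $R-(U(Y)\vee s)$ is standard exponential.

\begin{lemma}\label{lem:Z}
Under Assumptions~\ref{as:prop} and~\ref{as:target}, the covariance of $Y$ under $\E_{x,s}$ is at most $\sigma^2(1-K\sigma^2)^{-1}I_p$. If $x\in\Omega$ and $\beta(x)>0$, then
\[
\E_{x,U(x)}\{1+R-U(x)\}^2\le5/\beta(x)^2 .
\]
\end{lemma}
\begin{proof}
The function $(U(y)\vee s)+K\|y\|^2/2$ is a maximum of two convex functions of $(y,s)$. The function $-\log q(x,y)-K\|y\|^2/2$ is $(\sigma^{-2}-K)$-strongly convex in $y$. This gives the covariance bound and, by Pr\'ekopa's theorem, log-concavity of $Z(x,\cdot)$. Thus, when $s=U(x)$, the survival function of $R-U(x)$ at $t$ is at most $e^{-\beta(x)t}$. The expectation is therefore at most $1+2/\beta(x)+2/\beta(x)^2$.
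\end{proof}

\subsection{Smoothing by a median}

Let $h$ be bounded and measurable. Draw three independent pairs $(Y_i,R_i)$ from \eqref{eq:dens}, and let $Y_*$ be the $Y_i$ whose level $R_i$ is the median. Define
\[
H(x,s)=\E\,h(Y_*)=\E_{x,s}[6V(1-V)h(Y)] .
\]
For $x\in\Omega$ also set
\[
e_0(x,s)=\E_{x,s}\{h(Y)-h(x)\}^2,\qquad e_1(x,s)=\E_{x,s}\big[V\{h(Y)-h(x)\}^2\big].
\]

\begin{lemma}\label{lem:smooth}
Under Assumptions~\ref{as:prop} and~\ref{as:target}, $H$ is bounded and locally Lipschitz. With $\partial_s$ denoting the right derivative, for $x\in\Omega$ and $s\in\R$,
\begin{align*}
\{H-h(x)\}^2&\le\min\{\tfrac65e_0,\ 3e_1\},\\
\sigma^2\|\nabla_xH\|^2&\le(1-K\sigma^2)^{-1}\min\{\tfrac92e_0,\ 18e_1\},\\
(\partial_sH)^2&\le\beta(x,s)^2\min\{\tfrac{24}5e_0,\ 9e_1\}.
\end{align*}
The function $g(x)=H(x,U(x))$ lies in $\cG$, and $\nabla g=\nabla_xH+\partial_sH\,\nabla U$ almost everywhere.
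\end{lemma}
\begin{proof}
Set $n(x,r)=e^{-r}\int_{U\le r}q(x,y)h(y)\,dy$ and $N_j(x,s)=\int_s^\infty Z(x,r)^jn(x,r)\,dr$. Then
\[
H=6\,(N_1/Z^2-N_2/Z^3).
\]
So $H$ is locally Lipschitz and $\nabla_xH$ is continuous. On differentiating in $s$, the two terms containing $n(x,s)$ cancel, leaving
\begin{equation}\label{eq:ds}
\partial_sH=\beta(x,s)\,\E_{x,s}[(12V-18V^2)h(Y)] .
\end{equation}
Since $\E(12V-18V^2)=0$, $h(Y)$ may be replaced here by $h(Y)-h(x)$. The first and third bounds follow from the Cauchy--Schwarz inequality and
\begin{gather*}
\E\{6V(1-V)\}^2=\tfrac65,\qquad \E[\{6V(1-V)\}^2/V]=3,\\
\E(12V-18V^2)^2=\tfrac{24}5,\qquad \E[(12V-18V^2)^2/V]=9 .
\end{gather*}

The joint law of the three pairs is an exponential family in $x$ with statistic $\sigma^{-2}\sum_iY_i$. Hence, for a unit vector $\theta$,
\[
\langle\theta,\nabla_xH\rangle=\sigma^{-2}\Cov\Big(h(Y_*),\sum_i\langle\theta,Y_i\rangle\Big).
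\]
By Lemma~\ref{lem:Z}, the sum has variance at most $3\sigma^2/(1-K\sigma^2)$. Also
\[
\Var h(Y_*)\le\E_{x,s}\big[6V(1-V)\{h(Y)-h(x)\}^2\big]\le\min\{\tfrac32e_0,\ 6e_1\}.
\]
This proves the second bound.

If $\{U=s\}$ is null, then $\beta$ is continuous at $(x,s)$, so $H$ is differentiable there by \eqref{eq:ds}. The chain rule then applies at each point of $\{U=s\}$ where $U$ is differentiable. Only countably many level sets $\{U=s\}$ are not null. Almost everywhere on such a set, $\nabla U=0$ and $\nabla g=\nabla_xH(x,s)$, so the formula holds there too.
\end{proof}

\subsection{A weighted variance inequality}

Set $\omega(t)=1\wedge e^{2t}$ and $\tau(t)=1+|t|$.

\begin{lemma}\label{lem:hardy}
Let Assumption~\ref{as:target} hold. Fix $z\in\R^p$ and $s\in\R$, and let $\mu$ be the probability measure on $\Omega$ with density proportional to $\phi(x-z)\,\omega(s-U(x))$. For every $g\in\cG$,
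\[
\Var_\mu(g)\le\int\min\big\{2\sigma^2\|w\|^2+4\tau(s-U)^2B^2:\ \nabla g=w+B\nabla U\big\}\,d\mu .
\]
\end{lemma}
\begin{proof}
Suppose first that $\Omega$ is bounded and that $U$ is smooth near its closure. Let $\chi=-\log(\omega\tau)$. Then $\chi'(t)=-1/(1+t)$ for $t\ge0$ and $\chi'(t)=-2+1/(1-t)$ for $t\le0$. So $\chi\in C^2$, $-2<\chi'<0$ and $\chi''=\tau^{-2}$. Below, $\chi$ and $\tau$ are evaluated at $s-U(x)$.

The measure $\tau\,d\mu$ has potential $W=\|x-z\|^2/\sigma^2+\chi$, up to a constant. Since $K\sigma^2\le1/2$,
\[
\nabla^2W=2\sigma^{-2}I_p-\chi'\,\nabla^2U+\chi''\,\nabla U\nabla U\tp\succeq\sigma^{-2}I_p+\tau^{-2}\nabla U\nabla U\tp .
\]
Choose a constant $c$ with $\int(g-c)\sqrt\tau\,d\mu=0$. Then $\tilde g=(g-c)/\sqrt\tau$ has mean zero under $\tau\,d\mu$. With $(w,B)$ the pointwise minimizer in the statement,
\[
\nabla\tilde g=\frac{w}{\sqrt\tau}+\Big\{\frac B{\sqrt\tau}+\frac{(g-c)\,\tau'}{2\tau^{3/2}}\Big\}\nabla U\quad\text{a.e.},\qquad|\tau'|\le1 .
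\]
The Brascamp--Lieb inequality for $\tau\,d\mu$, together with \eqref{eq:ls}, gives
\begin{align*}
\int(g-c)^2d\mu&\le\int\Big\{\sigma^2\|w\|^2+\big(\tau|B|+\tfrac12|g-c|\big)^2\Big\}d\mu\\
&\le\int\Big\{\sigma^2\|w\|^2+2\tau^2B^2+\tfrac12(g-c)^2\Big\}d\mu .
\end{align*}
Moving the last term to the left proves the claim in this case.

In general, let $\Omega'$ be a bounded open convex set whose closure lies in $\Omega$. Near that closure, mollifications $U_\epsilon$ of $U$ satisfy $\nabla^2U_\epsilon\succeq-KI_p$. They converge to $U$ uniformly on $\Omega'$, and $\nabla U_\epsilon\to\nabla U$ almost everywhere. The minimum in the statement is continuous in $(U,\nabla U)$ and is at most $2\sigma^2\|\nabla g\|^2$. Dominated convergence gives the claim for $\mu$ conditioned on $\Omega'$. Now let $\Omega'$ increase to $\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forms}}\label{app:forms}

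\emph{The lower bound on $\cE$.} Let $h$ be bounded and let $g$ be as in Lemma~\ref{lem:smooth}. Note that $\int a(x)\,e_0(x,U(x))\,F(dx)=2\cE(h)$. Apply \eqref{eq:ls} with $u=\beta\nabla U$, $w=\nabla_xH$ and $b=\partial_sH/\beta$. Lemma~\ref{lem:smooth} gives
\[
\int a\,(h-g)^2dF+\cD(g)\le\Big(\frac65+9+\frac{24}5\Big)\,2\cE(h)=30\,\cE(h).
\]
Both $\cS^{1/2}$ and $\cE^{1/2}$ are seminorms dominated by the $L^2(F)$ norm. So $\cS\le30\,\cE$ extends to all of $L^2(F)$.

\emph{The upper bound on $\cE$.} Let $g\in\cG$. Write $\nabla g=w+b\beta\nabla U$, where $(w,b)$ is the minimizer in \eqref{eq:ls}, and put $B=b\beta$. Let $\mu_{z,s}$ be the measure in Lemma~\ref{lem:hardy}, with normalizing constant $m(z,s)$. By \eqref{eq:split}, the bound $\one\{t\ge0\}\le\omega(t)$, and Lemma~\ref{lem:hardy},
\begin{align*}
\cE(g)&\le\iint e^{-s}\,m(z,s)^2\Var_{\mu_{z,s}}(g)\,dz\,ds\\
&\le\iiint q(x,y)\,e^{-s}\,\omega(s-U(x))\,\omega(s-U(y))\\
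&\qquad\qquad\times\big\{2\sigma^2\|w(x)\|^2+4\tau(s-U(x))^2B(x)^2\big\}\,ds\,dy\,dx .
\end{align*}
Substitute $s=(U(x)\vee U(y))+t$. Then
\begin{gather*}
e^{-s}\omega(s-U(x))\,\omega(s-U(y))\le\{f(x)\wedge f(y)\}\,e^{-|t|},\\
\tau(s-U(x))\le1+(U(x)\vee U(y))+|t|-U(x).
\end{gather*}
Integrating over $(t,y)$ and using Lemma~\ref{lem:Z} gives
\begin{align*}
\cE(g)&\le\int a(x)\big[4\sigma^2\|w(x)\|^2+8B(x)^2\,\E_{x,U(x)}\{1+R-U(x)\}^2\big]F(dx)\\
&\le\int a\,(4\sigma^2\|w\|^2+40b^2)\,dF\le40\,\cD(g).
\end{align*}
Finally, for $h\in L^2(F)$, the triangle inequality and \eqref{eq:pos} give
\[
\cE(h)^{1/2}\le\Big\{\int a(h-g)^2dF\Big\}^{1/2}+\{40\,\cD(g)\}^{1/2}.
\]
Apply the Cauchy--Schwarz inequality and minimize over $g$ to obtain $\cE(h)\le41\,\cS(h)$. \qed

\subsection{Proof of Corollary~\ref{cor:var}}\label{app:var}

Let $\pi_h$ be the spectral measure of $h$ for $P$, which is carried by $[0,1]$. Then $\operatorname{var}(h)=\int(1+t)(1-t)^{-1}\pi_h(dt)$ lies between one and two times
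\[
\int(1-t)^{-1}\pi_h(dt)=\sup_{k\in L^2(F)}\Big\{2\int hk\,dF-\cE(k)\Big\}.
\]
If $\cE$ is replaced by $\cS$, the supremum separates into one over $k-g$ and one over $g$, and it equals $\mathcal V(h)$. The claim follows from Theorem~\ref{thm:forms} and homogeneity. \qed

\section{Proofs for Section~\ref{sec:rate}}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

By \eqref{eq:pos} and Theorem~\ref{thm:forms}, $1-\rho\le\min\{a_*,40\lambda\}$. This implies the first inequality in \eqref{eq:main}. For the second, assume that $a_*,\lambda>0$. For $h\in L^2(F)$ and $g\in\cG$,
\[
\Var_F(h)^{1/2}\le\Big\{\frac1{a_*}\int a(h-g)^2dF\Big\}^{1/2}+\Big\{\frac{\cD(g)}{\lambda}\Big\}^{1/2}.
\]
Hence $\Var_F(h)\le(a_*^{-1}+\lambda^{-1})\,\cS(h)\le30\,(a_*^{-1}+\lambda^{-1})\,\cE(h)$.

Now fix $x$ and write $a=a(x)$. Let $\nu_x(dy)=\alpha(x,y)q(x,y)\,dy/a$ be the law of an accepted move. Its density with respect to $F$ is at most $L=q(0)/\{af(x)\}$, so $\|\nu_xP^j-F\|_{TV}\le\frac12L^{1/2}\rho^j$. The stated $r$ satisfies $r\ge\rho$ and $1-r\le a/30$. Conditioning on the time of the first accepted move gives
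\[
\|P^n(x,\cdot)-F\|_{TV}\le(1-a)^n+\frac{aL^{1/2}}2\sum_{k=0}^{n-1}(1-a)^kr^{n-1-k}\le(1+L^{1/2})\,r^n ,
\]
because the sum is at most $r^n/(r-1+a)\le2r^n/a$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

\emph{The lower bound.} Assume that $a_*>0$. Let $\hat F$ be the law of $(X,S)$, where $X\sim F$ and $S-U(X)$ is an independent standard exponential. Its density $e^{-s}\one\{s>U(x)\}$ on $\R^{p+1}$ is log-concave. Its covariance is at most twice the block diagonal matrix with blocks $\Lambda I_p$ and $\Var(S)=1+\Var_F(U)$. For bounded $h$, inequality \eqref{eq:kls} and Lemma~\ref{lem:smooth} with $K=0$ give
\begin{equation}\label{eq:lift}
\Var_{\hat F}(H)\le36\,C_{p+1}T\int e_1\,d\hat F,\qquad\int\{H(x,s)-h(x)\}^2d\hat F\le3\int e_1\,d\hat F .
\end{equation}
By Tonelli's theorem,
\[
\int e_1\,d\hat F=\iint q(x,y)\{h(y)-h(x)\}^2\int_{U(x)\vee U(y)}^\infty e^{-r}\,k(x,r)\,dr\,dy\,dx,
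\]
where
\[
k(x,r)=\int_{U(x)}^r v(s)\,u(s)\,ds,\qquad v(s)=\frac{Z(x,r)}{Z(x,s)},\qquad u(s)=\frac{e^{-s}}{Z(x,s)} .
\]
Almost everywhere, $v'=\beta v$ and $u'=-(1-\beta)u$, with $\beta=\beta(x,s)$. On $[U(x),r]$ one has $v\le1$ and $u\le u(U(x))=1/a(x)$. Therefore
\[
k(x,r)=\int_{U(x)}^r(uv'-vu')\,ds\le\frac2{a(x)} ,
\]
and so $\int e_1\,d\hat F\le4\cE(h)/a_*$. Since $C_{p+1}T\ge1$, the triangle inequality and \eqref{eq:lift} give
\[
\Var_F(h)\le(\sqrt3+6)^2\,C_{p+1}T\cdot\frac{4\cE(h)}{a_*}\le\frac{240\,C_{p+1}T}{a_*}\,\cE(h).
\]
Bounded functions are dense in $L^2(F)$, which proves the lower bound.

\emph{The upper bound.} It has already been shown that $1-\rho\le a_*\le\bar a$. Two more test functions are used.

In stationarity, an accepted increment has density proportional to $q(z)\int f(x)\wedge f(x+z)\,dx$. The second factor is even and, by Pr\'ekopa's theorem, log-concave. So the increment has mean zero and covariance at most $\sigma^2I_p$. A linear function along the top eigenvector of the covariance of $F$ now gives $(1-\rho)\Lambda\le\bar a\sigma^2/2$.

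Next set $m_0(z,s)=\int_{U\le s}\phi(x-z)\,dx$, so that $\iint e^{-s}m_0(z,s)^2\,dz\,ds=\bar a$ by \eqref{eq:split}. For $t\ge0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\iint_{U(x)\ge U(y)+t}q(x,y)f(x)\,dx\,dy&\le\iint q(x,y)\{f(x)\wedge e^{-t}f(y)\}\,dx\,dy\\
&=\iint e^{-s}m_0(z,s)\,m_0(z,s-t)\,dz\,ds\le\bar a\,e^{-t/2}.
\end{align*}
By symmetry, $\cE(U)\le\bar a\int_0^\infty2te^{-t/2}dt=8\bar a$, so $(1-\rho)\Var_F(U)\le8\bar a$. Adding the three bounds gives $(1-\rho)T\le10\bar a$. \qed

\subsection{Proof of Proposition~\ref{prop:num}}\label{app:num}

The argument is by duality and Bochner's formula, in the spirit of \cite{KoV}. Assume that $a_*>0$, and let $\|\cdot\|_2$ denote the $L^2(F)$ norm. For $\psi\in C_c^\infty(\R^p)$ set $k=\langle\nabla U,\nabla\psi\rangle-\Delta\psi$. These functions $k$ are dense in $L_0^2(F)$, because the generator is essentially self-adjoint on $C_c^\infty$ and its kernel consists of the constants \cite[Section 3.2]{BGL}.

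Since $\|\nabla\psi\|_2^2=\int\psi k\,dF$, the Poincar\'e inequality gives $\|\nabla\psi\|_2^2\le C_P\|k\|_2^2$. Bochner's formula states that
\[
\|k\|_2^2=\int\big\{\|\nabla^2\psi\|_{HS}^2+\langle\nabla^2U\,\nabla\psi,\nabla\psi\rangle\big\}\,dF .
\]
Hence $\|\Delta\psi\|_2^2\le p(1+KC_P)\|k\|_2^2$. As $\langle\nabla U,\nabla\psi\rangle=k+\Delta\psi$, it follows that $\|\langle\nabla U,\nabla\psi\rangle\|_2^2\le4p(1+KC_P)\|k\|_2^2$.

For $g\in\cG$, write $\nabla g=w+b\beta\nabla U$ with the minimizer in \eqref{eq:ls}. Because $\beta\le1$,
\begin{align*}
\int gk\,dF&=\int\big\{\langle w,\nabla\psi\rangle+b\beta\langle\nabla U,\nabla\psi\rangle\big\}dF\\
&\le\Big\{\frac{\cD(g)}{a_*}\Big\}^{1/2}\Big\{\frac{C_P}{\sigma^2}+4p(1+KC_P)\Big\}^{1/2}\|k\|_2 .
\end{align*}
Taking the supremum over $k$ gives $1/\lambda\le\{C_P/\sigma^2+4p(1+KC_P)\}/a_*$. Now apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Proposition~\ref{prop:other}}\label{app:other}

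Rescale so that $\sigma=1$. For $h\in L^2_0(F)$ set
\[
D_\pm(z)=\int\{f(x)\wedge f(x+z)\}\{h(x+z)\pm h(x)\}^2dx,\qquad N(r)=\int_{\|z\|<r}D_-(z)\,dz .
\]
By log-concavity, $f\ge f(x)\wedge f(x+z)$ on the segment from $x$ to $x+z$. Cutting the segment into $n$ equal pieces gives $D_-(z)\le n^2D_-(z/n)$. Thus $N(nr)\le n^{p+2}N(r)$, and since $N$ is nondecreasing,
\[
(1\wedge r/2)^{p+2}N(1)\le N(r)\le(1\vee2r)^{p+2}N(1).
\]
Write $q_0(z)=\int\one\{\|z\|<r\}\,\eta(dr)$ almost everywhere. Boundedness and finite variance of $q_0$ mean that $\int(1+r^{p+2})\,\eta(dr)<\infty$. So the Dirichlet form $\frac12\int N(r)\,\eta(dr)$ is comparable to $N(1)$, with constants depending only on $q_0$. The same is true for the Gaussian density and for $2^{-p}q_0(\cdot/2)$. Hence the three Dirichlet forms are comparable.

It remains to control the negative spectrum of the kernel $P_0$ with proposal $q_0$. Passing through the midpoint gives $D_-(2z)\le4D_+(z)$. Therefore
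\[
\int h\,(h+P_0h)\,dF\ge\frac12\int q_0(z)D_+(z)\,dz\ge\frac18\int q_0(z)D_-(2z)\,dz\ge c\,(1-\rho)\int h^2dF,
\]
where $c>0$ depends only on $q_0$. \qed

\section{Proofs for Section~\ref{sec:glm}}\label{app:glm}

\begin{proof}[Proof of Proposition~\ref{prop:glm}]
For logistic regression $\nabla^2U\preceq J$. As in \cite{ALPW}, a step $z$ with $\langle\nabla U(\theta),z\rangle\le0$ is accepted with probability at least $e^{-z\tp Jz/2}$. By symmetry of $q$,
\[
a(\theta)\ge\frac12\int e^{-z\tp Jz/2}q(z)\,dz=\frac12\det(I_p+\sigma^2J)^{-1/2}.
\]
If $\sigma^2=1/\tr J$, the determinant is at most $e$ and $p\sigma^2\le1$. Then \eqref{eq:glm} gives $1-\rho\ge1/(360\sqrt e\,\tr J)\ge1/(600\tr J)$.

For Poisson regression, let $\theta^*$ be the mode. Set $w_i=e^{x_i\tp\theta^*}$, $\delta=\theta-\theta^*$, $t_i=x_i\tp\delta$ and $t=\max_it_i$. Then
\[
\nabla U(\theta)=\delta+\sum_iw_i(e^{t_i}-1)x_i .
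\]
Suppose $t>0$. Let $\delta'\ne0$ be $\delta$ minus its projection on the cone $\{u:x_i\tp u\le0\text{ for all }i\}$. Then $\langle\delta,\delta'\rangle\ge0$ and $x_i\tp\delta'\ge t_i$. Hoffman's bound \cite{Hof} gives $\|\delta'\|\le\gamma t$, where $\gamma>0$ depends only on the $x_i$. In $\langle\nabla U(\theta),\delta'\rangle$, a term with $t_i\ge0$ is at least $w_i(e^{t_i}-1)t_i$, and a term with $t_i<0$ is at least $-w_i\|x_i\|\|\delta'\|$. Hence
\[
\|\nabla U(\theta)\|\ge\gamma^{-1}(e^t-1)\min_iw_i-\sum_iw_i\|x_i\| .
\]
Since $\nabla^2U(\theta)=I_p+\sum_iw_ie^{t_i}x_ix_i\tp$, there is $L\ge1$ such that
\[
\nabla^2U(\theta+z)\preceq L\{1+\|\nabla U(\theta)\|\}I_p\qquad\text{for all }\theta\text{ and all }\|z\|\le1 .
\]
This is a curvature bound of the kind studied in \cite{Pow}. Put $r=1/(3L)$, and let $n$ be a unit vector with $\nabla U(\theta)=\|\nabla U(\theta)\|\,n$. If $\|z+rn\|\le r/2$, then
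\[
U(\theta+z)-U(\theta)\le-\frac r2\|\nabla U(\theta)\|+\frac{9r^2L}8\{1+\|\nabla U(\theta)\|\}\le\frac18 .
\]
These steps fill a ball of radius $r/2$ inside the unit ball, where $q$ is bounded below. Thus $a(\theta)$ is bounded below uniformly in $\theta$.
\end{proof}

\end{document}
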